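\documentclass[a4paper,reqno,oneside]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Ex}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\bS}{\overline{S}}
\newcommand{\bN}{\overline{N}}

\begin{document}
\title[Spanning trees in random series-parallel graphs: a short proof]
{Spanning trees in random series-parallel graphs:\\ a short proof by Lagrange inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ehrenm\"uller and Ru\'e proved that a uniformly random connected labelled series-parallel
graph on $n$ vertices has on average $s\varrho^{-n}(1+o(1))$ spanning trees, and that an
estimate of the same form holds for 2-connected graphs. We give a short proof of both
results, which needs neither the Dissymmetry Theorem nor singularity analysis. It expresses
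the constants through critical points of elementary functions of one variable. We obtain
$s\approx 0.23000$ and $\varrho^{-1}\approx 2.08417$, which corrects the values reported
earlier.
\end{abstract}
\maketitle

\section{Introduction}

Graphs without a $K_4$ minor are called \emph{series-parallel}, abbreviated SP. All graphs
in this paper are simple and labelled. Bodirsky, Gim\'enez, Kang, and Noy~\cite{BGKN}
determined the asymptotic number of connected and of 2-connected SP graphs, and
Voblyi~\cite{Vob20} gave an explicit formula in the 2-connected case. The class is a
standard example in the theory of subcritical graph classes~\cite{DFKKR,GNR}. For recent
work on the shape of its random members, see Kang, Salvy, Stufler, and
Wdowinski~\cite{KSSW}.

The expected number of spanning trees in a random SP graph was found by Ehrenm\"uller and
Ru\'e~\cite[Theorem~1.1]{ER}, and theirs is the only proof we know of. They reduce a system
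of six equations for networks to one implicit equation, and show by a computer-assisted
elimination that its branch point is non-degenerate. They then expand the six generating
functions to third order at that point. Finally, they pass to 2-connected graphs through
Tutte's decomposition and the Dissymmetry Theorem~\cite{CFKS}, and to connected graphs
through a general result of~\cite{GNR}.

\subsection*{Our results.}
We give a simpler proof of their theorem.

\begin{theorem}\label{thm:main}
Choose a connected SP graph and a 2-connected SP graph on $\{1,\dots,n\}$ uniformly at
random, and let $X_n$ and $Z_n$ be their respective numbers of spanning trees. Then
\begin{align*}
\Ex[X_n]&=s\varrho^{-n}(1+o(1)), & s&\approx 0.23000, & \varrho^{-1}&\approx 2.08417,\\
\Ex[Z_n]&=p\varpi^{-n}(1+o(1)), & p&\approx 0.26195, & \varpi^{-1}&\approx 2.25822.
\end{align*}
The exact values of the constants are given by Equations~\eqref{eq:b}, \eqref{eq:c},
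and~\eqref{eq:constants}.
\end{theorem}

These decimals differ from the ones in~\cite{ER}, where $s$, $\varrho^{-1}$, $p$,
$\varpi^{-1}$ are reported as $0.09063$, $2.08415$, $0.25975$, $2.25829$. The last three
differences are explained by the rounding of intermediate values. The first is a genuine
correction. We compare the computations in Subsection~\ref{sub:compare}.

The proof rests on two observations. First, every spanning tree has exactly $n-1$ edges.
Rooting a graph at an edge \emph{of its spanning tree} therefore multiplies the count by a
known factor, and the Dissymmetry Theorem is not needed to remove the root. Second, if $D(x)$
counts networks with a spanning tree, then $U=xD$ satisfies a single equation $U=x\phi(U)$ in
which $\phi$ has \emph{non-negative coefficients}. For such an equation non-degeneracy is
automatic, and Lagrange inversion gives the asymptotics directly. The block decomposition has
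the same form, so one classical lemma serves at both levels of connectivity.

From~\cite{ER} we take the idea of counting spanning trees of networks together with
two-component spanning forests, but we use none of the results of that paper.
From~\cite{BGKN} we use one exact identity, Equation~\eqref{eq:BGKN}, which does not involve
spanning trees.

\subsection*{Organisation.}
Section~\ref{sec:prel} recalls the standard decompositions of SP graphs, and
Section~\ref{sec:analytic} contains the analytic lemma. We prove Theorem~\ref{thm:main} in
Section~\ref{sec:trees} and close with some remarks in Section~\ref{sec:concluding}.

\section{Combinatorial Preliminaries}\label{sec:prel}

\subsection*{Notation.}
We use exponential generating functions (EGFs) in which $x$ marks labelled vertices, and the
usual product and set constructions~\cite[Chapter~II]{FS}. A single edge counts as a
2-connected graph.

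Let $\kappa(G)$ be the number of spanning trees of $G$. For $k\in\{0,1\}$ we give $G$ the
weight $\kappa(G)^k$. Let $c_{k,n}$ and $b_{k,n}$ be the total weights of the connected and
of the 2-connected SP graphs on $\{1,\dots,n\}$, and let $C_k(x)$ and $B_k(x)$ be their
EGFs. Thus
\begin{equation}\label{eq:ratio}
\Ex[X_n]=c_{1,n}/c_{0,n},\qquad \Ex[Z_n]=b_{1,n}/b_{0,n}.
\end{equation}
Throughout the paper,
\[
h(t)=2e^t-1-t=1+t+t^2+\cdots,\qquad\text{so that}\qquad h'(t)=2e^t-1=h(t)+t .
\]

\subsection*{Graph decompositions}
A graph is SP if and only if its blocks are, and $\kappa$ is multiplicative over blocks.
Decomposing a vertex-rooted connected graph into the blocks at its root, with a rooted
connected graph attached at each of their other vertices, therefore gives
\begin{equation}\label{eq:CB}
xC_k'(x)=x\exp\big(B_k'(xC_k'(x))\big).
\end{equation}

A \emph{network} is a connected graph with an ordered pair of distinct unlabelled vertices,
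its \emph{poles}, which becomes a 2-connected multigraph without a $K_4$ minor when an edge
is added between the poles. We call it \emph{series} if it has a cut vertex, and
\emph{non-series} otherwise. An edge of the network that joins the poles is its \emph{root
edge}. The following two descriptions are classical~\cite{Duffin,Trakh,Walsh}. In both, the
decomposition is unique.
\begin{enumerate}
\item[(S)] The networks are exactly the chains of $m\geq1$ non-series networks, in which the
second pole of each part and the first pole of the next are merged into a labelled vertex.
The chain is a series network if and only if $m\geq 2$.
\item[(P)] The non-series networks are exactly the graphs obtained by gluing, at both poles,
either the root edge and a possibly empty set of series networks, or a set of at least two
series networks.
\end{enumerate}
Let $S_k$, $N_k$, and $D_k=S_k+N_k$ be the EGFs of series, non-series, and all networks,
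with the weights $\kappa^k$. For unweighted graphs it is known that
\begin{equation}\label{eq:BGKN}
B_0'(x)=\frac{xD_0\,(2-xD_0^2)}{2(1+xD_0)};
\end{equation}
see \cite[Lemma~2.4 and the proof of Theorem~3.4]{BGKN} or \cite[Equation~(5)]{KSSW}.

\section{Analytic Background}\label{sec:analytic}

Our only analytic tool is the standard estimate for simply generated trees, which goes back
to Otter~\cite{Otter} and to Meir and Moon~\cite{MM}. We include its well-known probabilistic
proof (see e.g.~\cite{Janson}), so that the multiplicative constant can be checked. The proof
uses the local limit theorem~\cite[\S49]{GK}: if $\Sigma_n$ is a sum of $n$ independent
copies of an integer random variable with mean $1$, variance $v\in(0,\infty)$, and span $1$,
then, uniformly in $j\in\mathbb Z$,
\begin{equation}\label{eq:llt}
\sqrt{2\pi vn}\;\Prob[\Sigma_n=n-j]=e^{-j^2/(2vn)}+o(1).
\end{equation}

\begin{lemma}\label{lem:lagrange}
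Let $\phi(y)=\sum_j\phi_jy^j$ have non-negative coefficients, with $\phi_0,\phi_1>0$, and
converge for $|y|<L$. Let $Y(x)$ be the power series defined by $Y=x\phi(Y)$. Put
$\psi(y)=\log(y/\phi(y))$, suppose that $\psi'(a)=0$ for some $a\in(0,L)$, and let
$r=e^{\psi(a)}$.
\begin{enumerate}
\item[(a)] We have $\psi'>0$ on $(0,a)$, $\psi'<0$ on $(a,L)$, and $\psi''(a)<0$.
\item[(b)] If a real power series $H(y)$ converges for $|y|<L$ and $H'(a)>0$, then
\begin{equation}\label{eq:lagrange}
[x^n]H(Y(x))\sim\frac{H'(a)}{\sqrt{2\pi|\psi''(a)|}}\;n^{-3/2}r^{-n}.
\end{equation}
\item[(c)] The series $Y$ has radius of convergence $r$, and $Y(y/\phi(y))=y$ for
$0\leq y<a$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $y\phi\psi'=\phi-y\phi'=\phi_0-\sum_{j\geq2}(j-1)\phi_jy^j$. This vanishes at $a$, so
some $\phi_j$ with $j\geq2$ is positive and the right-hand side is strictly decreasing.
Differentiating at $a$ gives $\psi''(a)=-\phi''(a)/\phi(a)<0$. This proves~(a).

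The distribution with masses $\phi_ja^j/\phi(a)$ has mean $1$, span $1$, and variance
$v=a^2\phi''(a)/\phi(a)=a^2|\psi''(a)|$. If $H(y)=\sum_jH_jy^j$, then Lagrange inversion
gives
\[
[x^n]H(Y(x))=\frac1n[y^{n-1}]H'(y)\phi(y)^n
=\frac{r^{-n}}{n}\sum_{j\geq1}jH_ja^j\,\Prob[\Sigma_n=n-j].
\]
By~\eqref{eq:llt} and dominated convergence, the last sum is asymptotic to
$aH'(a)/\sqrt{2\pi vn}$. This proves~(b). The choice $H(y)=y$ shows that $Y$ has radius $r$.
The identity in~(c) holds near $0$, and it extends analytically along $[0,a)$, where
$0\leq y/\phi(y)<r$.
\end{proof}

Since $\psi'(a)=0$, a smooth change of variable $y=y(t)$ with $y'(t)>0$ multiplies $H'(a)$ by
$y'(t)$ and $\psi''(a)$ by $y'(t)^2$. Hence \emph{the constant in~\eqref{eq:lagrange} may be
computed with derivatives taken in $t$}.

\section{Spanning trees in series-parallel graphs}\label{sec:trees}

\subsection{Expected number of spanning trees}\label{sub:proof}

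We first parametrise the generating functions of networks and of 2-connected graphs, and then
apply Lemma~\ref{lem:lagrange}.

A \emph{separating forest} of a network is a spanning forest made of two trees, one through
each pole. Let $\bS$ and $\bN$ be the EGFs of series and of non-series networks with a
distinguished separating forest. We work with the series
\[
U_k=xD_k,\qquad T_0=S_0,\qquad T_1=\bS,
\]
all of which have constant term zero.

\begin{lemma}\label{lem:networks}
For $k\in\{0,1\}$ we have
\begin{equation}\label{eq:TU}
T_k=\big((1+U_k)^{k+1}-1\big)\,h(T_k),\qquad U_k=x(1+U_k)N_k,
\end{equation}
where $N_0=h(T_0)$ and $N_1=e^{T_1}/\big(1-U_1h'(T_1)\big)$.
\end{lemma}

\begin{proof}
A spanning tree of a chain consists of a spanning tree in every part. Splitting off the first
part in~(S) thus gives $S_k=N_k\,xD_k=U_kN_k$, and hence $U_k=x(1+U_k)N_k$. By~(P),
$N_0=e^{S_0}+(e^{S_0}-1-S_0)=h(S_0)$. This settles the case $k=0$.

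A separating forest of a chain consists of a separating forest in one part and of spanning
trees in all others. On each side of that part there is either nothing, or a labelled vertex
and a network with a spanning tree. Hence $\bS+\bN=(1+U_1)^2\,\bN$.

In~(P), a separating forest consists of a separating forest in every part, while a spanning
tree consists of a spanning tree in one part and of separating forests in all others. The
root edge has one structure of each kind. Hence $\bN=h(\bS)$, which gives the equation
for~$T_1$, and
\[
N_1=e^{\bS}+S_1e^{\bS}+S_1\big(e^{\bS}-1\big)=e^{T_1}+U_1N_1h'(T_1).
\]
The three terms correspond to a root edge that is in the tree, present but not in the tree,
or absent.
\end{proof}

Equations~\eqref{eq:TU} can be solved explicitly for $U_k$ and $x$ in terms of $T_k$. The
result is
\[
U_k=u_k(T_k),\qquad x=x_k(T_k),
\]
where $u_k$ and $x_k$ are the following functions of $t$. We define two further functions
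$\beta_k$ at the same time.
\begin{equation}\label{eq:param}
\begin{aligned}
u_0&=\frac th, & x_0&=\frac{t}{hh'}, & \beta_0&=\frac{u_0}{1+u_0}-\frac{tu_0}{2},\\
u_1&=\sqrt{1+\frac th}-1,\quad & x_1&=u_1e^{-t}-\frac{2u_1^2}{1+u_1},\quad &
\beta_1&=\frac12\Big(e^tx_1+\frac{u_1}{1+u_1}-tu_1\Big).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:blocks}
For $k\in\{0,1\}$ we have $B_k'(x)=\beta_k(T_k(x))$. Moreover,
\begin{equation}\label{eq:dbeta}
\beta_0'=hx_0'+\tfrac12u_0^2h',\qquad \beta_1'=e^tx_1'+\tfrac12e^tx_1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $k=0$. Since $U_0D_0/(1+U_0)=U_0N_0=T_0$, the first claim is Equation~\eqref{eq:BGKN}.
For the second, differentiate $\beta_0=hx_0-t^2/(2h)$ and use $h'x_0=t/h$.

Now let $k=1$ and write $u=u_1$. The derivative of $u^2/(1+u)$ with respect to $u$ is
$1-(1+u)^{-2}=t/h'$, and $2e^t=1+h'$. Therefore
\[
e^tx_1'=u'-u-(1+h')\frac{t}{h'}\,u'=\frac{u'}{(1+u)^2}-u-tu'=\Big(\frac u{1+u}-tu\Big)',
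\]
which gives the formula for $\beta_1'$.

Take a 2-connected SP graph on $n$ vertices with a distinguished spanning tree. There are
$2(n-1)$ ways to choose and orient an edge of the tree. If we make its ends the poles, we
obtain an arbitrary network with a spanning tree through the root edge, together with labels
for the two poles. By~(P), this network consists of the root edge and a set of series
networks, each with a separating forest. Hence
\begin{equation}\label{eq:root}
2(xB_1'-B_1)=\sum_{n\geq2}2(n-1)\,b_{1,n}\frac{x^n}{n!}=x^2e^{T_1}.
\end{equation}
Differentiation gives $B_1''=e^{T_1}+\frac12xe^{T_1}T_1'$. By~\eqref{eq:dbeta} and
$x_1'(T_1)T_1'=1$, this is also the derivative of $\beta_1(T_1(x))$. Both $B_1'$ and
$\beta_1(T_1)$ vanish at $x=0$, so they are equal.
\end{proof}

We turn to asymptotics. Let $t^*\approx0.768$ be the root in $(0,1)$ of
$h-th'=2e^t(1-t)-1$, and put
\[
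f_k=\log x_k,\qquad g_k=\log x_k-\beta_k .
\]

\begin{lemma}\label{lem:b}
For $k\in\{0,1\}$, the function $f_k$ has a unique critical point $\sigma_k$ in $(0,t^*)$,
and $b_{k,n}\sim b_k\,n^{-5/2}R_k^{-n}\,n!$, where
\begin{equation}\label{eq:b}
R_k=e^{f_k(\sigma_k)},\qquad
b_k=\frac{x_k(\sigma_k)\,\beta_k'(\sigma_k)}{\sqrt{2\pi|f_k''(\sigma_k)|}}>0 .
\end{equation}
Furthermore, $x_k'(t)>0$ and $B_k'(x_k(t))=\beta_k(t)$ for $0<t<\sigma_k$.
\end{lemma}

\begin{proof}
The derivative of $t/h$, and hence that of $u_k$, is positive on $[0,t^*)$ and zero at $t^*$.
Put $L=u_k(t^*)$ and note that $L\leq t^*/h(t^*)<1$. Define $W(z)$ by $W=zh(W)$, and let
\[
\theta(u)=W\big((1+u)^{k+1}-1\big).
\]
This series has non-negative coefficients. By Lemma~\ref{lem:lagrange}(c), applied to $h$, it
converges for $|u|<L$ and satisfies $\theta(u_k(t))=t$ on $[0,t^*)$.
Lemma~\ref{lem:networks} now says that $T_k=\theta(U_k)$ and
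\[
U_k=x\phi(U_k),\qquad\text{where}\qquad
\phi(u)=\begin{cases}(1+u)\,h(\theta(u))&\text{if }k=0,\\[1ex]
\dfrac{(1+u)\,e^{\theta(u)}}{1-uh'(\theta(u))}&\text{if }k=1.\end{cases}
\]
The coefficients of $\phi$ are non-negative, and the first two are positive. Moreover, $\phi$
converges for $|u|<L$, because on $[0,t^*]$ we have
\[
2u_1h'\leq(2u_1+u_1^2)\,h'=th'/h\leq1 .
\]

With $\psi$ as in Lemma~\ref{lem:lagrange} we have $f_k=\psi\circ u_k$, that is,
\[
f_0=\log\frac{u_0}{1+u_0}-\log h,\qquad f_1=\log\frac{u_1}{1+u_1}-t+\log(1-u_1h').
\]
These functions are smooth on $(0,t^*]$ and tend to $-\infty$ as $t\to0$. Since
$u_k'(t^*)=0$, the formulas show that $f_k'(t^*)<0$. So $f_k$ attains its maximum at some
$\sigma_k\in(0,t^*)$, and Lemma~\ref{lem:lagrange} applies with $a=u_k(\sigma_k)$. By
part~(a), $\sigma_k$ is the only critical point and $x_k'>0$ on $(0,\sigma_k)$.

By Lemma~\ref{lem:blocks}, $B_k'=H(U_k)$ with $H=\beta_k\circ\theta$. By~\eqref{eq:param},
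$H(u)$ is a polynomial in $u$, $1/(1+u)$, $\theta(u)$, and $e^{\theta(u)}$, so it converges
for $|u|<L$. As $x_k'(\sigma_k)=0$, Equation~\eqref{eq:dbeta} gives $\beta_k'(\sigma_k)>0$.
Part~(b), with the constant computed in the variable $t$, yields
\[
\frac{b_{k,n}}{n!}=\frac1n[x^{n-1}]B_k'(x)\sim
\frac{\beta_k'(\sigma_k)}{\sqrt{2\pi|f_k''(\sigma_k)|}}\;n^{-5/2}R_k^{1-n},
\]
and $R_k=x_k(\sigma_k)$. Finally, part~(c) gives $U_k(x_k(t))=u_k(t)$ for $0<t<\sigma_k$, and
thus $B_k'(x_k(t))=H(u_k(t))=\beta_k(t)$.
\end{proof}

As usual for subcritical classes~\cite{DFKKR,GNR}, the exponent $-5/2$ is all we need in
order to pass to connected graphs.

\begin{lemma}\label{lem:c}
For $k\in\{0,1\}$, the function $g_k$ has a unique critical point $\tau_k$ in
$(0,\sigma_k)$, and $c_{k,n}\sim c_k\,n^{-5/2}r_k^{-n}\,n!$, where
\begin{equation}\label{eq:c}
r_k=e^{g_k(\tau_k)},\qquad
c_k=\frac{x_k(\tau_k)\,\beta_k'(\tau_k)}{\sqrt{2\pi|g_k''(\tau_k)|}}>0 .
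\end{equation}
\end{lemma}

\begin{proof}
By Equation~\eqref{eq:CB}, the series $Y=xC_k'$ satisfies $Y=x\phi(Y)$ with
$\phi(y)=\exp(B_k'(y))=1+y+\cdots$. This series has non-negative coefficients and converges
for $|y|<R_k$. Here $\psi'(y)=1/y-B_k''(y)$. By Lemma~\ref{lem:b}, $[y^n]B_k''(y)$ has order
$n^{-1/2}R_k^{-n}$, so $B_k''(y)\to\infty$ as $y$ increases to $R_k$. Hence $\psi'$ has a zero
$a\in(0,R_k)$, and Lemma~\ref{lem:lagrange} applies.

Again by Lemma~\ref{lem:b}, $x_k$ maps $(0,\sigma_k)$ onto $(0,R_k)$ with positive
derivative, and $\psi\circ x_k=g_k$. So $g_k$ has a unique critical point $\tau_k$ there,
given by $x_k(\tau_k)=a$. Taking $H(y)=y$ in~\eqref{eq:lagrange}, we get
\[
\frac{c_{k,n}}{n!}=\frac1n[x^n]Y(x)\sim
\frac{x_k'(\tau_k)}{\sqrt{2\pi|g_k''(\tau_k)|}}\;n^{-5/2}r_k^{-n}.
\]
It remains to note that $g_k'(\tau_k)=0$ means $x_k'(\tau_k)=x_k(\tau_k)\beta_k'(\tau_k)$.
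\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Equation~\eqref{eq:ratio} and Lemmas~\ref{lem:b} and~\ref{lem:c}, the two estimates hold
with
\begin{equation}\label{eq:constants}
s=\frac{c_1}{c_0},\qquad \varrho^{-1}=\frac{r_0}{r_1},\qquad
p=\frac{b_1}{b_0},\qquad \varpi^{-1}=\frac{R_0}{R_1}.
\end{equation}
So far no numerical computation has been used. To obtain decimals we evaluate the elementary
functions~\eqref{eq:param}. Each critical point is unique in its interval, so a sign change of
$f_k'$ or $g_k'$ locates it. Such a sign change occurs within $10^{-8}$ of each value of
$\sigma_k$ and $\tau_k$ below. The other entries are rounded.
\[
\begin{array}{c|cccccc}
k&\sigma_k&x_k(\sigma_k)&\beta_k'(\sigma_k)&|f_k''(\sigma_k)|&R_k&10^4\,b_k\\ \hline
0&0.36043050&0.1280038&0.0533915&7.24275&0.12800382&10.13102\\
1&0.30701152&0.0566835&0.0385265&10.77695&0.05668346&2.65386\\[2ex]
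k&\tau_k&x_k(\tau_k)&\beta_k'(\tau_k)&|g_k''(\tau_k)|&r_k&10^4\,c_k\\ \hline
0&0.35189476&0.1279695&0.0634035&6.42327&0.11021335&12.77178\\
1&0.30320108&0.0566790&0.0415674&10.23811&0.05288125&2.93748
\end{array}
\]
The quotients in~\eqref{eq:constants} are $0.229998$, $2.084167$, $0.261954$, and $2.258222$,
to six decimals.
\end{proof}

\subsection{Comparison with earlier numerical values}\label{sub:compare}

This subsection is not part of the proof. Our table agrees with the values of $R_0$, $r_0$,
$b_0$, and $x_0(\tau_0)$ in~\cite{BGKN}, and with those of $R_1$ and $r_1$ in~\cite{ER}. It
also gives $\sigma_1\approx0.30701$ and $-\sqrt{2/|f_1''(\sigma_1)|}\approx-0.43079$, which
are the first two coefficients of the singular expansion of $\bS$ in~\cite[Lemma~4.2]{ER}.

Three of the four constants of~\cite[Theorem~1.1]{ER} are recovered by dividing the
five-decimal intermediate values printed there:
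\[
\frac{0.11021}{0.05288}\approx2.08415,\qquad
\frac{0.00062}{\Gamma(-3/2)\cdot0.00101}\approx0.25975,\qquad
\frac{0.12800}{0.05668}\approx2.25829 .
\]

For $s=c_1/c_0$, both terms of the quotient differ from ours. The denominator used
in~\cite{ER} is $0.0067912$, quoted from~\cite[Theorem~3.7]{BGKN}. However, the formula
in~\cite[Theorem~3.4]{BGKN} for the coefficient $F_1$ of $\sqrt{1-x/r_0}$ in $xC_0'(x)$
evaluates to $|F_1|\approx0.00453$. This gives $c_0=|F_1|/(2\sqrt\pi)\approx0.00128$, as in
our table. The printed number coincides instead with $\frac32|F_1|=3\sqrt\pi\,c_0$. We claim
no priority for the value of $c_0$: the asymptotic number of SP graphs is revisited
in~\cite{Vob21}, which we have not been able to consult.

The numerator in~\cite{ER} comes from the singular coefficient $C_3(1)\approx0.00145$
of~\cite[Lemma~4.5]{ER}, for which we find $\Gamma(-3/2)\,c_1\approx0.00069$. The formula in
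that lemma has a factor $3/2$ where the integration of a square root gives $2/3$. This
accounts for most of the difference, and we have not traced the remainder.

\section{Concluding remarks and open problems}\label{sec:concluding}

The exact formulas are easy to test on small graphs. Lemma~\ref{lem:networks} gives
$e^{T_1}=1+2x+15x^2+\cdots$, so Equation~\eqref{eq:root} yields $b_{1,3}=3$ and $b_{1,4}=60$.
Indeed, the triangle has $3$ spanning trees, and on four vertices there are three cycles with
$4$ spanning trees each and six copies of $K_4$ minus an edge with $8$ each.

The rooting behind Equation~\eqref{eq:root} works for every class of 2-connected graphs: to
count its members with a spanning tree, it suffices to count networks whose spanning tree
contains the root edge. For planar graphs, a case proposed in~\cite{ER}, this removes the
unrooting step, although the 3-connected components would still have to be enumerated.

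We have not revisited the results of~\cite{ER} on 2-trees and on graphs of fixed excess. Our
argument concerns expectations only, and it does not address the question, also raised there,
of a limit law for the number of spanning trees.

\end{document}
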